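\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Uniform Observability of Unfiltered Fully Discrete Wave Equations:\\
Obstruction in the Plane and Explicit Schemes\\ in Every Other Dimension}
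\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conservative discretizations of the wave equation usually carry short waves that hardly move. These waves destroy uniform observability, and they have to be filtered or damped before controls are computed. In one dimension the time step $\Delta t=h$ removes them. We determine in which dimensions they can be removed by the design of a local scheme. In dimension two this is impossible. For every stable, nondissipative and consistent finite-stencil scheme on a periodic mesh, with any number of unknowns and time levels, the observability constant grows at least like $\exp(c/h)$ as soon as a ball is left unobserved. The proof is an index count that allows arbitrary crossings of the spectral branches. The obstruction extends to higher dimensions for schemes with the usual mesh symmetries. Without symmetry it disappears. In every dimension $d\ge3$ we construct explicit, exactly energy-conserving schemes of arbitrarily high order in which every branch, physical or spurious, has group speed at least one. With no filtering and no viscosity, these schemes are uniformly observable under the geometric control condition, in the time given by that condition. Thus uniformly observable explicit conservative schemes exist if and only if $d\neq2$.
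\end{abstract}

\section{Introduction}

\subsection{Observability of the Wave Equation}
Let $u$ be a finite-energy solution of
\begin{equation}\label{eq:wave}
u_{tt}-\Delta u=0,\qquad x\in\R^d,\quad t>0 .
\end{equation}
The equation is observable from an open set $\Omega\subset\R^d$ in time $T$ if all such solutions satisfy
\begin{equation}\label{eq:obs-cont}
\int_{\R^d}\bigl(|u_t|^2+|\nabla u|^2\bigr)(0,x)\,dx\le C_T\int_0^T\!\!\int_\Omega\bigl(|u_t|^2+|\nabla u|^2\bigr)\,dx\,dt .
\end{equation}
Energy travels along straight lines at unit speed, so the natural hypothesis is the following.

\begin{definition}\label{def:gcc}
The pair $(\Omega,T)$ satisfies the \emph{geometric control condition} (GCC) if there are $\varepsilon>0$ and $L<T$ such that every segment of length $L$ contains the center of a ball of radius $\varepsilon$ lying in $\Omega$.
\end{definition}

For the exterior of a cube, $\Omega=\R^d\setminus[-1,1]^d$, the condition reads $T>2\sqrt d$.

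By duality, the constant in \eqref{eq:obs-cont} measures the cost of exact controls \cite{Lions}. A numerical scheme with mesh size $h$ has its own constant $C_{T,h}$, and its controls stay bounded for all bounded data exactly when $C_{T,h}$ stays bounded as $h\to0$. This property is called uniform observability. It does not follow from stability and consistency \cite{Zuazua}.

\subsection{Motivation and Overview of Main Results}
\subsubsection{Motivation}
Uniform observability has been examined mostly one family of schemes at a time. Recently Li and Wang \cite{LW} treated the $Q^k$ local discontinuous Galerkin (LDG) method with leapfrog time stepping, for all $k$ and $d$. Under a strict stability condition they showed that the physical group velocity vanishes at the highest frequency, that $C_{T,h}\gtrsim\exp(ch^{-(1-\varepsilon)})$ for the exterior of a cube, and that a frequency filter repairs the estimate. Raising the degree therefore does not remove the slow waves.

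For $d=1$ there is a well-known exception. The leapfrog difference scheme with $\Delta t=h$ is explicit and conservative, and it needs no filter \cite{NZ}. As noted in \cite{LW}, the critical time step does not help this scheme when $d\ge2$. But one may also widen the stencil, add unknowns, add time levels or change the lattice. This leads to the question studied here:
\begin{quote}
\emph{Is there, in dimension $d\ge2$, any explicit conservative scheme for \eqref{eq:wave} that is uniformly observable without filtering?}
\end{quote}
One might expect a quick negative answer, since a smooth function on the torus of wave numbers has critical points. This argument fails for two reasons. The frequencies of a fully discrete scheme are angles, so there need not be a highest one. Moreover, the branches are not smooth where they cross, and a maximum or a saddle may sit at a crossing with the gradient staying away from zero. We show that these two effects are never enough in the plane, and that they are enough in every higher dimension.

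\subsubsection{Overview of Main Results}
Precise statements are given in Section~\ref{sec:main}.
\begin{enumerate}
\item \textbf{A universal obstruction.} In dimension two, every stable, nondissipative and consistent local scheme has waves of arbitrarily small group speed. Consequently $C_{T,h}\ge e^{c/h}$ for every $T$ and every $\Omega$ that misses a ball (Theorem~\ref{thm:nogo}). The same holds for $d\ge3$ if the physical branch has a suitable mesh symmetry. This contains the lower bound of \cite{LW}, with $\varepsilon=0$ and with the critical time step allowed.
\item \textbf{Schemes without slow waves.} For every $d\ge3$ and every order of accuracy there is an explicit unitary scheme all of whose group speeds are at least one (Theorem~\ref{thm:construction}).
\item \textbf{Observability without filtering.} These schemes are uniformly observable whenever $(\Omega,T)$ satisfies the GCC, and their minimal-norm controls converge. The question above therefore has a positive answer for $d\ge3$ and a negative one for $d=2$ (Theorem~\ref{thm:dichotomy} and Corollary~\ref{cor:control}).
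\end{enumerate}
Table~\ref{tab:results} places these statements among earlier ones.

\begin{table}[htbp]
\centering\small
\caption{Observability constants of conservative schemes without filtering.}\label{tab:results}
\begin{tabular}{llll}
\toprule
Reference & Dimension & Schemes & $C_{T,h}$\\
\midrule
Infante, Zuazua \cite{IZ} & $d=1$ & semi-discrete differences, $P^1$ elements & unbounded\\
Negreanu, Zuazua \cite{NZ} & $d=1$ & leapfrog with $\Delta t=h$ & bounded\\
Ayd\i n \cite{Aydin} & $d=1$ & semi-discrete nodal schemes & classified\\
Li, Wang \cite{LW} & $d\ge1$ & $Q^k$-LDG with leapfrog & $\gtrsim\exp(ch^{-(1-\varepsilon)})$\\
\midrule
Theorem~\ref{thm:nogo} & $d=2$ & all local schemes & $\ge\exp(c/h)$\\
Theorem~\ref{thm:nogo} & $d\ge3$ & all local schemes satisfying (A3) & $\ge\exp(c/h)$\\
Theorem~\ref{thm:dichotomy} & $d\ge3$ & new explicit schemes of any order & bounded under the GCC\\
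\bottomrule
\end{tabular}
\end{table}

\subsection{Related Works}
\textbf{Continuous waves.} Geometric conditions for observability go back to Rauch and Taylor \cite{RT} and to Bardos, Lebeau and Rauch \cite{BLR}. A uniform version on $\R^d$ is used by Burq and Joly \cite{BJ}.

\medskip\noindent
\textbf{Slow numerical waves.} The role of the group velocity in difference schemes is explained by Trefethen \cite{Trefethen}. Its consequences for control were established in \cite{IZ,Micu,Macia}, and wave packets that stay in an unobserved region were built in \cite{MZ,LW}. Lemma~\ref{lem:packet} is an analytic variant of these packets. Ayd\i n \cite{Aydin} characterizes the uniformly boundary observable members of a large class of semi-discrete schemes on an interval, and proves exponential growth for the others. That classification is one-dimensional.

\medskip\noindent
\textbf{Remedies.} Uniform estimates can be recovered by filtering \cite{IZ,EZZ,LW}, by two-grid methods \cite{IgZ}, by numerical viscosity \cite{TZ}, by graded meshes \cite{EMZ}, or by mixed methods whose mass symbol vanishes at the highest frequencies \cite{CM,CMM}. Each of these gives up part of the data, conservation, periodicity or explicitness. By Theorem~\ref{thm:nogo}, some such concession is unavoidable in the plane.

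\medskip\noindent
\textbf{Topology of spectral branches.} Van Hove \cite{vH} observed that Morse theory forces critical points in the dispersion relation of a crystal. Berkolaiko and Zelenko \cite{BZ} developed Morse theory for the ordered eigenvalues of generic self-adjoint families. There a crossing may itself count as a critical point, whereas we need the gradient to become small, and we cannot assume genericity. Our obstruction is an index sum over the Brillouin zone, in the spirit of the Nielsen--Ninomiya theorem \cite{NN}. It uses regularity properties of real-rooted polynomials \cite{Bronshtein,KP}.

\medskip\noindent
\textbf{Ingredients of the construction.} Local unitary schemes for first-order wave equations are known as quantum walks or unitary automata \cite{BB}. Crossings modeled on higher-spin matrices occur in solid-state physics \cite{Bradlyn}. To obtain a finite stencil we adapt the proof of the density of polynomial loops due to Pressley and Segal \cite[Proposition~3.5.3]{PS}; see also \cite{OS}. The limiting systems in Section~\ref{sec:proof-obs} are analogous to H\"ormander's localizations at infinity \cite[Section~10.2]{Hormander}.

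\subsection{Outline of the Paper}
The class of schemes is described in Section~\ref{sec:schemes}. The theorems are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusions} discusses their scope.

\section{Local Fully Discrete Wave Approximations}\label{sec:schemes}

\subsection{Notation}
The grid is $h\Z^d$, and the time step is $\Delta t=\lambda h$ with $\lambda>0$ fixed. A state is a sequence $U=(u_j)_{j\in\Z^d}\in\ell^2(\Z^d;\C^m)$. We put
\[
\|U\|^2=h^d\sum_{j}|u_j|^2,\qquad \|U\|_\Omega^2=h^d\sum_{hj\in\Omega}|u_j|^2 .
\]
The scaled wave number $\theta=h\xi$ ranges over $\T^d=(\R/2\pi\Z)^d$, and $D=-i\nabla_x$. The ring of trigonometric polynomials $\mathcal R=\C[e^{\pm i\theta_1},\dots,e^{\pm i\theta_d}]$ has unique factorization. The letters $c,C$ denote positive constants independent of $h$.

\subsection{The Schemes}
A \emph{local scheme} is a recursion
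\begin{equation}\label{eq:scheme}
\sum_\alpha A_\alpha u^{n+1}_{j+\alpha}=\sum_\alpha B_\alpha u^n_{j+\alpha},
\end{equation}
where the sums are finite and the $m\times m$ matrices $A_\alpha,B_\alpha$ do not depend on $h$. We require the symbol $A(\theta)=\sum A_\alpha e^{i\alpha\cdot\theta}$ to be invertible on $\T^d$, which says that the left side is an invertible operator on $\ell^2$. The amplification matrix is $G(\theta)=A(\theta)^{-1}B(\theta)$. The scheme is \emph{explicit} if $A\equiv I$, and \emph{unitary} if every $G(\theta)$ is unitary. A unitary scheme conserves $\|U^n\|$ exactly.

Multistep methods take the form \eqref{eq:scheme} when several time levels are collected in one state. Finite element and discontinuous Galerkin methods on a periodic mesh do so when the unknowns of one period are collected and the period lattice is mapped linearly to $\Z^d$. Complex schemes become real ones on separating real and imaginary parts.

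For unitary schemes we measure accuracy through the first-order form of \eqref{eq:wave}. Let $\gamma_1,\dots,\gamma_d$ be traceless Hermitian $m_0\times m_0$ matrices with $\gamma_k\gamma_\ell+\gamma_\ell\gamma_k=2\delta_{k\ell}I$, put $\Gamma(\xi)=\sum\xi_\ell\gamma_\ell$, and consider
\begin{equation}\label{eq:dirac}
\partial_t\psi+i\Gamma(D)\psi=0 .
\end{equation}
Each component of $\psi$ solves \eqref{eq:wave}. Conversely, if $u$ solves \eqref{eq:wave}, then the columns of $\Psi=u_tI-\sum\gamma_\ell\partial_\ell u$ solve \eqref{eq:dirac}, and $\tr\Psi^H\Psi=m_0(|u_t|^2+|\nabla u|^2)$. So the $L^2$ density of \eqref{eq:dirac} represents the wave energy density.

\begin{definition}\label{def:order}
A unitary scheme has \emph{order} $r\ge1$ if, for some such matrices $\gamma_\ell$ and some constant isometry $J:\C^{m_0}\to\C^m$,
\[
G(\theta)J=Je^{-i\lambda\Gamma(\theta)}+O(|\theta|^{r+1})\qquad(\theta\to0).
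\]
\end{definition}

A telescoping sum then gives the usual error bound
\begin{equation}\label{eq:convergence}
\bigl|G(h\xi)^nJ-Je^{-in\Delta t\,\Gamma(\xi)}\bigr|\le C\,|n|\Delta t\;h^r|\xi|^{r+1},\qquad n\in\Z .
\end{equation}

\subsection{Discrete Energy}
An \emph{energy} is a quadratic form $\mathcal E_h(U)=h^{p}\sum_{j,\alpha}u_j^HE_\alpha u_{j+\alpha}$, where $p\in\R$ and $E(\theta)=\sum E_\alpha e^{i\alpha\cdot\theta}$ is a positive semidefinite trigonometric polynomial. For unitary schemes we always take $\mathcal E_h(U)=\|U\|^2$. Let $C_{T,h}\in[0,\infty]$ be the best constant in
\begin{equation}\label{eq:obs}
\mathcal E_h(U^0)\le C_{T,h}\,\Delta t\sum_{0\le n\Delta t<T}\|U^n\|_\Omega^2 ,
\end{equation}
taken over all solutions of \eqref{eq:scheme}. The scheme is \emph{uniformly observable} from $\Omega$ in time $T$ if $\limsup_{h\to0}C_{T,h}<\infty$.

\subsection{Frequency-Domain Formulation}
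If $e^{-i\omega}$ is an eigenvalue of $G(\theta)$ and $\omega$ is real, we call $\omega$ a \emph{frequency}. The group velocity of a smooth branch of frequencies is $\lambda^{-1}\nabla\omega$, and its modulus is the group speed.

For a smooth family of normal matrices, a point is \emph{regular} if the number of distinct eigenvalues is constant near it. Regular points form a dense open set, on which eigenvalues and spectral projections are locally smooth. If $G$ is unitary and $\theta$ is regular, first-order perturbation theory gives
\begin{equation}\label{eq:HF}
\lambda^{-1}\nabla\omega(\theta)=v^H\mathcal V(\theta)v,\qquad \mathcal V=i\lambda^{-1}G^{-1}\nabla G,
\end{equation}
for every unit eigenvector $v$ belonging to $e^{-i\omega(\theta)}$. The $d$ components of $\mathcal V$ are Hermitian. We say that \emph{all group speeds are at least one} if $|\nabla\omega|\ge\lambda$ for every frequency at every regular point. By continuity it is enough to check this on a dense set of regular points.

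\section{Main Results}\label{sec:main}

\subsection{A Universal Obstruction}
\textbf{The first result} needs information on the scheme only for long waves, apart from stability.

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item[\textbf{(A1)}] \emph{Stability.} All eigenvalues of $G(\theta)$, $\theta\in\T^d$, have modulus at most one.
\item[\textbf{(A2)}] \emph{Consistency without dissipation.} For $\theta$ in a punctured ball about $0$, the matrix $G(\theta)$ has an eigenvalue $e^{-i\omega_\ph(\theta)}$ with an eigenvector outside $\ker E(\theta)$. Here $\omega_\ph$ is real, and $\omega_\ph(\theta)=\sqrt{q(\theta)}+o(|\theta|)$ for a positive definite quadratic form $q$.
\item[\textbf{(A3)}] \emph{Symmetry.} On that punctured ball, $\omega_\ph$ is analytic and $e^{-i\omega_\ph}$ has constant algebraic multiplicity. Moreover $\omega_\ph(R\theta)=\omega_\ph(\theta)$ for small $\theta$, for some $R\in\mathrm{GL}_d(\Z)$ of finite order whose fixed space has dimension two.
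\end{itemize}
\end{assumption}

On the Cartesian grid $q=\lambda^2|\theta|^2$; other forms arise from other lattices. Every unitary scheme of order $r\ge1$ satisfies (A1) and (A2), since a normal matrix has an eigenvalue near each approximate eigenvalue. In (A3) one can take $R=\diag(1,1,-1,\dots,-1)$ for schemes invariant under coordinate reflections, and a cyclic permutation of the last $d-1$ coordinates for schemes invariant under permutations.

\begin{theorem}\label{thm:nogo}
Let $d\ge2$. Consider a local scheme satisfying \textup{(A1)} and \textup{(A2)}, and also \textup{(A3)} if $d\ge3$. Then the scheme has undamped waves of positive energy and arbitrarily small group speed. For every $T>0$ and every $\Omega$ whose complement contains a ball, there are $c,h_0>0$ such that
\[
C_{T,h}\ge\exp(c/h),\qquad 0<h\le h_0 .
\]
\end{theorem}

\begin{remark}
In \eqref{eq:obs} the whole state is observed. Any observed energy built from finitely many neighboring values is bounded by a power of $h$ times $C\|U^n\|^2_{\Omega'}$, for a slightly larger set $\Omega'$. The theorem therefore applies to such observations too. In particular it covers the scheme of \cite{LW} for every stable time step. Indeed, as shown there, the physical eigenvalue is simple near $\theta=0$ and even in each coordinate, and the physical mode has positive energy.
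\end{remark}

\subsection{Schemes without Slow Waves}
\textbf{The second result} shows that the plane is the only exceptional case.

\begin{theorem}\label{thm:construction}
Let $d\ne2$ and $r\ge1$. There exist $\lambda>0$, $m\in\mathbb N$ and an explicit unitary scheme of order $r$ on $h\Z^d$ all of whose group speeds are at least one.
\end{theorem}

For $d=1$ one takes $\lambda=1$ and $G=\diag(e^{-i\theta},e^{i\theta})$. The content of the theorem is the case $d\ge3$.

\subsection{Observability without Filtering}
\textbf{The third result} converts this bound on the speeds into observability and answers the question of the introduction.

\begin{theorem}\label{thm:dichotomy}
A unitary scheme all of whose group speeds are at least one is uniformly observable for every pair $(\Omega,T)$ satisfying the GCC. Consequently, the following statements are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $d\neq2$.
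\item[\textup{(ii)}] Some unitary scheme of order at least one is uniformly observable from $\R^d\setminus[-1,1]^d$ in some time.
\item[\textup{(iii)}] For every $r\ge1$, some explicit unitary scheme of order $r$ is uniformly observable for all pairs $(\Omega,T)$ satisfying the GCC.
\end{enumerate}
\end{theorem}

For the exterior of the cube, (iii) gives every $T>2\sqrt d$, as for the continuous equation. To state the consequence for controls, we identify states with functions that are constant on the cells $hj+h[-\frac12,\frac12)^d$, and sequences in $n$ with step functions of $t$.

\begin{corollary}\label{cor:control}
Take a scheme from Theorem~\ref{thm:construction}, let $(\Omega,T)$ satisfy the GCC, and put $N=\lceil T/\Delta t\rceil$. For small $h$, every $U^0$ can be steered to $U^N=0$ in
\[
U^{n+1}=G(hD)\bigl(U^n+\Delta t\,\mathbf 1_\Omega Y^n\bigr)
\quad\text{with}\quad \Delta t\sum_{n<N}\|Y^n\|^2\le C\|U^0\|^2 .
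\]
If $\partial\Omega$ is a null set and $U^0\to J\psi^0$ in $L^2$, then the minimal-norm controls converge in $L^2((0,T)\times\R^d)$ to $JY$. Here $Y$ is the minimal-norm control that steers $\psi^0$ to zero at time $T$ in $\partial_t\psi+i\Gamma(D)\psi=\mathbf 1_\Omega Y$.
\end{corollary}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:nogo}}
We continue the physical branch algebraically to the whole torus, and then count the winding of its gradient around the crossing points.

The following fact is used repeatedly. If $P\in\mathcal R[w]$ is irreducible of positive degree and does not divide $P'\in\mathcal R[w]$, then their resultant is a nonzero trigonometric polynomial. Hence
\begin{equation}\label{eq:resultant}
P(\theta,\cdot)\text{ and }P'(\theta,\cdot)\text{ have no common root for $\theta$ outside a closed null set.}
\end{equation}

Call $P\in\mathcal R[w]$ \emph{physical} if it has the following properties. It is irreducible of positive degree. Its leading coefficient has no zero on $\T^d$. For real $\theta$ all its roots have modulus one. Finally, the set
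\[
S_P=\{\theta\text{ in the punctured ball}:P(\theta,e^{-i\omega_\ph(\theta)})=0\}
\]
has positive upper density at $0$ with respect to outer Lebesgue measure.

\begin{lemma}\label{lem:factor}
Under \textup{(A1)} and \textup{(A2)}, the polynomial $\det(wA-B)$ has a physical factor $P$. There is a closed null set $\mathcal N\subset\T^d$ with the following property. For $\theta_0\notin\mathcal N$, every root of $P(\theta_0,\cdot)$ is simple and extends to a holomorphic eigenpair $(e^{-i\omega(\theta)},v(\theta))$ of $G$ near $\theta_0$, with $\omega$ real for real $\theta$ and $E(\theta_0)v(\theta_0)\ne0$.
\end{lemma}

\begin{proof}
The leading coefficient of every factor divides $\det A$, so it has no real zero. The sets $S_P$ of the finitely many irreducible factors cover the punctured ball. One of them therefore has positive upper density at $0$. Fix that factor $P$, of degree $\mu$.

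Define $P^\sharp\in\mathcal R[w]$ by $P^\sharp(\theta,w)=w^\mu\overline{P(\theta,1/\bar w)}$. It shares the root $e^{-i\omega_\ph}$ with $P$ on $S_P$, so $P$ divides $P^\sharp$ by \eqref{eq:resultant}. Since $P^\sharp(\theta,0)\neq0$, no root of $P(\theta,\cdot)$ is zero, and $1/\bar w$ is a root whenever $w$ is. By (A1) all roots have modulus one. Thus $P$ is physical.

Let $k_1$ and $k_2$ be the ranks of $wA-B$ and of the stacked matrix $\binom{wA-B}{E}$ over the fraction field of $\mathcal R[w]/(P)$. Apply \eqref{eq:resultant} to $\partial_wP$ and to suitable minors. Outside a closed null set $\mathcal N$, all roots of $P$ are simple and the two matrices have ranks $k_1,k_2$ at each of them. Evaluating at a point of $S_P\setminus\mathcal N$ and using (A2) gives $k_1<k_2$. Hence, at any root over $\theta_0\notin\mathcal N$, some vector in $\ker(wA-B)$ is not in $\ker E$. The root continues holomorphically, and $wA-B$ has constant rank $k_1$ along it. By Cramer's rule the vector continues as well.
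\end{proof}

The next lemma is a standard property of real-rooted families; compare \cite{KP}.

\begin{lemma}\label{lem:label}
Let $d=2$ and let $P$ be physical. There is a finite set $\mathcal X\subset\T^2$ such that, near each point outside $\mathcal X$, the roots of $P$ counted with multiplicity are $e^{-i\omega_j}$ with real-analytic functions $\omega_j$.
\end{lemma}

\begin{proof}
The discriminant $\mathcal D$ of $P$ is not identically zero. At any point, factor the germ of $|\mathcal D|^2$ into irreducible real-analytic germs. The product of the distinct factors defines a reduced plane curve, whose singular points are isolated. By compactness, all but finitely many real zeros of $\mathcal D$ therefore have real-analytic coordinates $(x,y)$ in which $|\mathcal D|^2$ is a unit times a power of $y$.

Near such a zero, $\mathcal D$ does not vanish for complex $(x,y)$ with $y\neq0$. After a substitution $y=s^M$ the roots become single valued and bounded, hence holomorphic in $(x,s)$. Write $\omega_j=\sum_l a_l(x)s^l$. For real $x$ this is real both when $s\in\R$ and when $s\in e^{i\pi/M}\R$. So $a_l(x)$ and $a_l(x)e^{i\pi l/M}$ are both real, and $a_l=0$ unless $M$ divides $l$. Thus $\omega_j$ is analytic in $(x,y)$.
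\end{proof}

The key point is that a crossing without slow waves can never have negative total index.

\begin{lemma}\label{lem:index}
Let $p(\tau,y)$ be monic of degree $\mu$ in $\tau$, with real-analytic coefficients near $y=0\in\R^2$, with only real roots, and with $p(\tau,0)=\tau^\mu$. Suppose that near each $y\ne0$ the roots are given by distinct analytic germs $\tau_1,\dots,\tau_\mu$ with $|\nabla\tau_j|\ge c_0$, where $c_0>0$ is fixed. Then $p$ vanishes to order $\mu$ at the origin, and its homogeneous part $p_0$ of degree $\mu$ satisfies $p_0(0,\cdot)\not\equiv0$. The winding number of
\[
\prod_{j=1}^\mu(\partial_1\tau_j+i\partial_2\tau_j)
\]
on small circles about $0$ is at least the number of nonreal linear factors of the binary form $p_0(0,\cdot)$.
\end{lemma}

\begin{proof}
By Bronshtein's theorem \cite{Bronshtein}, the ordered roots of a monic real-rooted polynomial with smooth coefficients are locally Lipschitz. Hence $|\nabla\tau_j|\le C$ and $|\tau_j|\le C|y|$. In particular $p$ vanishes to order $\mu$.

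\emph{Step 1: an approximate Euler identity.} We claim that, uniformly over the branches,
\begin{equation}\label{eq:euler}
y\cdot\nabla\tau_j(y)-\tau_j(y)=o(|y|)\qquad(y\to0).
\end{equation}
By density it suffices to consider simple roots. If \eqref{eq:euler} fails, then for some $\varepsilon>0$ the origin lies in the closure of the semianalytic set
\[
\bigl\{p=0,\ \ \partial_\tau p\ne0,\ \ |y\cdot\nabla_yp+\tau\partial_\tau p|^2>\varepsilon^2|y|^2|\partial_\tau p|^2\bigr\}.
\]
The curve selection lemma \cite{Loj} gives an analytic arc $(\tau(s),y(s))$ that starts at the origin and lies in this set for $s>0$. Write $y(s)=as^k+O(s^{k+1})$ with $a\neq0$. Then $\tau(s)=bs^k+O(s^{k+1})$ for some real $b$. Since $\tau'(s)=\nabla\tau_j\cdot y'(s)$ and the gradient is bounded, $b=a\cdot\nabla\tau_j+O(s)$. Hence $y\cdot\nabla\tau_j-\tau_j=O(s^{k+1})$ along the arc. This contradicts the definition of the set.

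\emph{Step 2: the winding number.} Put $g_j(\varphi)=\rho^{-1}\tau_j(\rho\cos\varphi,\rho\sin\varphi)$, continued analytically in $\varphi$. By \eqref{eq:euler},
\[
\partial_1\tau_j+i\partial_2\tau_j=e^{i\varphi}\bigl(g_j+ig_j'+o(1)\bigr)\qquad(\rho\to0).
\]
So $|g_j+ig_j'|\ge c_0/2$ for small $\rho$, and the term $o(1)$ can be dropped by a linear homotopy. One turn around the circle permutes the $g_j$. Each cycle of the permutation yields a periodic function $g$ with only simple zeros. The curve $g+ig'$ crosses the imaginary axis clockwise at every zero of $g$, so its winding number is minus half the number of zeros. Summing over the cycles, the winding number in the lemma equals
\begin{equation}\label{eq:winding}
\mu-\tfrac12Z_\rho,
\end{equation}
where $Z_\rho$ counts, with multiplicity, the zeros in $[0,2\pi)$ of
\[
t_\rho(\varphi)=\rho^{-\mu}p(0,\rho\cos\varphi,\rho\sin\varphi)=(-1)^\mu\prod_jg_j(\varphi).
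\]
As $\rho\to0$, $t_\rho$ converges to $t_0(\varphi)=p_0(0,\cos\varphi,\sin\varphi)$, uniformly in a complex strip.

\emph{Step 3: counting the zeros.} Where $|g_j|<c_0/4$ we have $c_0/4\le|g_j'|\le C$. Let $\varepsilon<c_0/8$, and consider the components of $\{|g_j|<c_0/4\}\cap[0,2\pi]$ that meet $\{|g_j|<\varepsilon\}$. Each is either all of $[0,2\pi]$ or has length at least $c_0/(8C)$, so their number is bounded. On each of them $g_j$ is monotone, and $\{|g_j|<\varepsilon\}$ has length at most $8\varepsilon/c_0$. Thus $\{|g_j|<\varepsilon\}$ has measure $O(\varepsilon)$, uniformly in $\rho$. For a fixed small $\varepsilon$ this gives $\max|t_\rho|\ge\varepsilon^\mu$, and so $t_0\not\equiv0$.

By Hurwitz's theorem, for small $\rho$ the number $Z_\rho$ is at most the number of zeros of $t_0$ in $[0,2\pi)$. The latter is twice the number of real linear factors of $p_0(0,\cdot)$. The lemma follows from \eqref{eq:winding}.
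\end{proof}

\begin{lemma}\label{lem:slow}
Let $d=2$ and let $P$ be physical. Then the infimum of $|\nabla\omega|$ over the simple roots $e^{-i\omega}$ of $P$ is zero.
\end{lemma}

\begin{proof}
Suppose the infimum is $c_0>0$, and add the origin to the set $\mathcal X$ of Lemma~\ref{lem:label}. By continuity $|\nabla\omega_j|\ge c_0$ outside $\mathcal X$. The product
\[
\Phi=\prod_j(\partial_1\omega_j+i\partial_2\omega_j)
\]
does not depend on the labeling. It is a continuous map $\T^2\setminus\mathcal X\to\C\setminus\{0\}$, so its winding numbers around the points of $\mathcal X$ add up to zero.

Let $\theta_*\in\mathcal X$. For each distinct root $e^{-i\omega_*}$ at $\theta_*$, the Weierstrass preparation theorem writes $P(\theta_*+y,e^{-i(\omega_*+\tau)})$ as a unit times a polynomial $p$ as in Lemma~\ref{lem:index}. Near $\theta_*$, the function $\Phi$ is the product of the corresponding expressions in that lemma. Each contributes a nonnegative winding number.

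Now take $\theta_*=0$ and $\omega_*=0$. Since $S_P$ has positive upper density, it has infinitely many limiting directions $e$ at $0$. For each of them $p_0(\sqrt{q(e)},e)=0$. Hence the irreducible form $\tau^2-q(y)$ divides $p_0$, and $q$ divides $p_0(0,\cdot)$. This root therefore contributes at least $2$, and the sum of the winding numbers is positive. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:packet}
Let $\varrho,T>0$, and let $(e^{-i\omega},v)$ be an eigenpair near $\theta_0$ as in Lemma~\ref{lem:factor}, with $|\nabla\omega(\theta_0)|<\lambda\varrho/(2T)$. Then for small $h$ there is a solution of \eqref{eq:scheme} with
\[
\mathcal E_h(U^0)\ge ch^{p+d/2},\qquad \sum_{|hj|_\infty\ge\varrho}|u_j^n|^2\le Ce^{-c/h}\quad\text{for }0\le n\Delta t\le T .
\]
\end{lemma}

\begin{proof}
Choose $0<a\le\varrho/2$ so small that the following holds with $\Theta=\theta_0+[-a,a]^d$. On $\Theta$ we have $v^HEv\ge c$. Near $\{\operatorname{Re}\theta\in\Theta,\ |\operatorname{Im}\theta|\le a\}$ the pair is holomorphic and $|\nabla\omega|\le\lambda\varrho/(2T)$. Put
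\[
u_j^n=(2\pi)^{-d}\int_\Theta e^{-(\theta-\theta_0)\cdot(\theta-\theta_0)/(2h)}\,e^{i(j\cdot\theta-n\omega(\theta))}\,v(\theta)\,d\theta .
\]
This is a solution, and Parseval's identity gives the bound on its energy.

Consider the indices with $hj_1\ge\varrho$. Replace the interval of integration in $\theta_1$ by the other three sides of the rectangle of height $a$ above it. At a point $\theta_1=\theta_{0,1}+\sigma+is$ of this contour, $|e^{-in\omega}|\le e^{\varrho s/(2h)}$. Apply Parseval's identity in the remaining variables and sum the geometric series in $j_1$. The integral over $\theta_2,\dots,\theta_d$ then has norm at most
\[
Cs^{-1/2}\exp\Bigl(\frac{s^2-\sigma^2-\varrho s}{2h}\Bigr)
\]
in $\ell^2(\{hj_1\ge\varrho\})$. The exponent is at most $-\varrho a/(4h)$ on the top side and at most $-a^2/(2h)$ on the vertical sides. Integrating along the contour gives the bound $Ce^{-c/h}$. The other $2d-1$ half-spaces are treated in the same way.
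\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $P$ and $\mathcal N$ be given by Lemma~\ref{lem:factor}. We claim that $|\nabla\omega|$ has infimum zero over the simple roots of $P$. For $d=2$ this is Lemma~\ref{lem:slow}.

Let $d\ge3$ and assume (A3). By analyticity, $S_P$ is the whole punctured ball. Because its multiplicity is constant, $e^{-i\omega_\ph}$ is locally separated from the other eigenvalues. Its multiplicity as a root of $P$ is therefore locally constant, and hence equal to one. By \eqref{eq:resultant} and the symmetry, $P(\theta,w)$ divides $P(R\theta,w)$.

The fixed space $\mathcal F$ of $R$ is a rational plane, so it projects onto a two-dimensional subtorus. Restrict $P$ to this subtorus. As before, one irreducible factor $P_1$ of the restriction has a set $S_{P_1}$ of positive upper density in $\mathcal F$, and this factor is physical. It does not divide the restriction of $\partial_wP$, since the physical root is simple. By Lemma~\ref{lem:slow} and \eqref{eq:resultant}, there are points $\theta_1\in\mathcal F$ and simple roots $e^{-i\omega}$ of $P$ at $\theta_1$ whose derivatives along $\mathcal F$ are arbitrarily small. Every root at $\theta$ is also a root at $R\theta$, so simplicity gives $\omega(R\theta)=\omega(\theta)$ near $\theta_1$. Hence $d\omega(\theta_1)=d\omega(\theta_1)\circ\pi_{\mathcal F}$, where $\pi_{\mathcal F}$, the average of the powers of $R$, is a fixed projection onto $\mathcal F$. The full gradient is therefore small, and the claim follows.

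Moving the points slightly, we may take them outside $\mathcal N$. This gives the first assertion of the theorem. For some $\varrho>0$ and all small $h$, the complement of $\Omega$ contains a cube of side $2\varrho$ centered at a grid point. Translate the solution of Lemma~\ref{lem:packet} to that point and insert it in \eqref{eq:obs}. The powers of $h$ are absorbed by the exponential.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}
We construct schemes of order $2r$, first for $d=3$. The starting point is a ladder of equally spaced branches $\theta_3+\mathrm{const}$ going around the circle of frequencies. These branches have no critical points. To create a light cone, two neighboring branches must be pulled together. The upper one acquires a minimum and the lower one a maximum, both at the tip of the cone, and this forces saddles elsewhere.

All these saddles will be hidden in the middle branch of fivefold crossings. Such a crossing creates two more minima and two more maxima in the outer branches, but its middle branch can balance three of each. Since the ladder is cyclic, the count closes up. In the plane, Lemma~\ref{lem:index} forbids such a surplus.

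Let $e_1,e_2,e_3$ be the coordinate vectors of $\R^3$, and put $a_j=(j-\frac12)e_2$ and $b_j=je_2$ for $j\in\Z$.

\begin{lemma}\label{lem:five}
There are a linear map $M$ from $\R^3$ to the Hermitian $5\times5$ matrices and a function $F:\R^3\to\R$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] For $x\ne0$, the eigenvalues $\mu_{-2}(x)<\dots<\mu_2(x)$ of $M(x)$ are simple, and $\mu_{-1}<0<\mu_1$.
\item[\textup{(b)}] $F$ is smooth away from $a_0$, and $F(x)=\mu_0(x-a_0)$ near $a_0$.
\item[\textup{(c)}] $F-x_3$ has compact support, and $|F-x_3|\le\frac18$.
\item[\textup{(d)}] The only critical points of $F$ in $\R^3\setminus\{a_0\}$ are nondegenerate minima at $a_{-2},a_{-1},b_{-1}$ and nondegenerate maxima at $a_1,a_2,b_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a model function.} Choose orthonormal coordinates $y$ with $x_3=(y_1+y_2+y_3)/\sqrt3$, and put
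\[
Q=\frac{y_1^2y_2^2+y_2^2y_3^2+y_3^2y_1^2}{|y|^4}.
\]
On the unit sphere $Q=\frac12(1-\sum y_k^4)$. Its critical values there are $0,\frac14,\frac13$, and the value $0$ is attained at six nondegenerate minima on the $y$-axes. On the plane $x_3=0$ we have $Q=\frac14$.

Let $\vartheta$ be a smooth odd function with bounded derivative, such that $\vartheta'=\frac18$ on $[0,\frac12]$, $0<\vartheta'\le\frac18$ on $[0,1)$, $\vartheta'<0$ on $(1,\infty)$, and $\vartheta''(1)<0$. Define the odd function
\[
f_0(x)=x_3Q(x)-\vartheta(x_3).
\]
At nonzero points of the plane $x_3=0$ we have $\partial_3f_0=\frac18$. In the half-space $x_3>0$ use the coordinates $(x_3,x/|x|)$. A point is critical exactly when $x/|x|$ is critical for $Q$ and $Q=\vartheta'(x_3)$. Since $\vartheta'\le\frac18$, this means $Q=0$ and $x_3=1$. We obtain three nondegenerate minima. By oddness, the half-space $x_3<0$ contains three nondegenerate maxima and no other critical point.

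\emph{Step 2: the behavior at infinity.} Write $f_0=x_3\,a(x)$ with $a$ bounded, and fix $K>\sup|a|$. For large $|x|$ we have $Q-\vartheta'(x_3)>0$, because either $|x_3|>1$ or $Q$ is close to $\frac14$. Let $\chi(|x|)$ increase from $0$ to $1$ within a bounded part of this region, and put $f_1=(1-\chi)f_0+\chi Kx_3$. In this region
\[
x\cdot\nabla f_1=x_3\bigl[(1-\chi)(Q-\vartheta')+\chi K+|x|\chi'(K-a)\bigr],
\]
which is nonzero if $x_3\ne0$. On $x_3=0$ we have $\partial_3f_1>0$. So $f_1$ has the same critical points as $f_0$, and $f_1=Kx_3$ for large $|x|$.

\emph{Step 3: the matrix family.} Identify $\C^5$ with the space of complex symmetric traceless $3\times3$ matrices $X$, with the Frobenius inner product. Let $S(x)X=i[\Lambda_y,X]$, where $\Lambda_y$ is the matrix of the cross product with $y$. This is the spin-two representation, so $S(x)$ is Hermitian with eigenvalues $k|x|$, $k=-2,\dots,2$. Its kernel is spanned by the unit vector
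\[
X_y=\sqrt{3/2}\,\bigl(yy^T/|y|^2-I/3\bigr).
\]
If $\Pi_{\rm off}$ denotes the projection onto the off-diagonal entries, then $\langle\Pi_{\rm off}X_y,X_y\rangle=3Q$. For small $\varepsilon>0$, the family
\[
M_\varepsilon(x)=\varepsilon^{-1}S(x)+x_3\bigl(\tfrac13\Pi_{\rm off}-\tfrac18I\bigr)
\]
satisfies (a). By perturbation theory for a simple eigenvalue, its middle eigenvalue is $x_3(Q-\frac18)+r_\varepsilon(x)$, where $r_\varepsilon$ is homogeneous of degree one and $O(\varepsilon)$ in $C^1$ on the sphere.

For $0<|x|\le\frac12$ we have $f_1=x_3(Q-\frac18)$, and $|\nabla f_1|\ge c$ by homogeneity. Take a cutoff $\chi_0$ supported in this ball and equal to one near $0$. For small $\varepsilon$, the function $f=(f_1+\chi_0r_\varepsilon)/K$ has the same six critical points as $f_1$. It equals $x_3$ for large $|x|$, and it equals the middle eigenvalue of $M_\varepsilon/K$ near $0$.

\emph{Step 4: placing the points.} Any seven distinct points of $\R^3$ can be moved to any other seven without collisions. Extend such a motion to a compactly supported time-dependent vector field that is constant in space near each moving point. Its flow gives a compactly supported diffeomorphism that is a translation near each of the points. Choose such a map $\kappa$ sending $a_0$ to $0$, the points $a_{-2},a_{-1},b_{-1}$ to the minima of $f$, and $a_1,a_2,b_0$ to the maxima. For small $\delta>0$, the pair
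\[
F(x)=\delta f\bigl(\kappa(x_1,x_2,x_3/\delta)\bigr),\qquad M(x)=K^{-1}M_\varepsilon(\delta x_1,\delta x_2,x_3)
\]
has all the stated properties.
\end{proof}

We now assemble a smooth symbol. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be Pauli matrices, in a basis in which $\sigma_1=\diag(-1,1)$.

\begin{lemma}\label{lem:smooth}
Let $0<\eta<1$. There are $\lambda\in(0,\frac14]$, $m\in\mathbb N$, a finite set $\mathcal X\subset\T^3$ containing $0$, and a smooth unitary $m\times m$ symbol $V$ with the following properties, where $\varrho=\dist(\cdot,\mathcal X)$.
\begin{enumerate}
\item[\textup{(a)}] Outside $\mathcal X$ the eigenvalues are simple and at mutual distance at least $c\varrho$, and every frequency satisfies $|\nabla\omega|\ge\lambda+c\varrho^{2r}$.
\item[\textup{(b)}] $V(\theta)J=Je^{-i\lambda\sigma\cdot\theta}+O(|\theta|^{2r+1})$ for an isometry $J:\C^2\to\C^m$.
\item[\textup{(c)}] $e^{i\theta_3}V$ is constant for $\eta\le|\theta_1|\le\pi$.
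\item[\textup{(d)}] Up to a constant phase, $e^{i\theta_3}V$ is a null-homotopic map $\T^3\to\SU(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build an infinite ladder of functions $\omega_j$ and projections $P_j$ on $\R^3$. All choices are made covariantly under the shift $(j,x)\mapsto(j+1,x+e_2)$.

\emph{Step 1: the frequencies.} Put $F_j(x)=F(x-je_2)+j$, so that $F_{j+1}-F_j\ge\frac34$. At $a_j$, the functions $F_{j+1},F_{j+2}$ have minima, $F_{j-1},F_{j-2}$ have maxima, and $F_j(x)=j+\mu_0(x-a_j)$ nearby. At $b_j$, the function $F_{j+1}$ has a minimum and $F_j$ has a maximum.

Fix a small $\rho\in(0,\frac18)$ and a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,\rho/3]$ and $\chi=1$ on $[2\rho/3,\infty)$. Let $\nu(s)=\lambda s(1+s^{2r})$, where $\lambda\le\frac14$ is chosen below. For $|y|<\rho$, writing $\chi=\chi(|y|)$, define
\begin{align*}
\omega_{j+k}(a_j+y)&=\chi F_{j+k}(a_j+y)+(1-\chi)\bigl(j+\mu_k(y)\bigr),\qquad |k|\le2,\\
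\omega_{j+1}(b_j+y)&=\chi F_{j+1}(b_j+y)+(1-\chi)\bigl(j+\tfrac12+\nu(|y|)\bigr),\\
\omega_{j}(b_j+y)&=\chi F_{j}(b_j+y)+(1-\chi)\bigl(j+\tfrac12-\nu(|y|)\bigr).
\end{align*}
In all other cases put $\omega_l=F_l$. The line with $k=0$ changes nothing.

For small $\rho$ these formulas lower the minima and raise the maxima. The two families being interpolated are ordered in the same way. Hence $\omega_l<\omega_{l+1}$ everywhere, except for a fivefold crossing at each $a_j$ and a twofold crossing at each $b_j$.

Near a minimum, both interpolated functions have positive radial derivative for $y\neq0$, and the term containing $\chi'$ is nonnegative. So the radial derivative of the result is positive. Near a maximum it is negative. Thus no $\omega_l$ has a critical point away from its own crossings.

By compactness, and by homogeneity near the points $a_j$, there is $c_0\in(0,\frac12]$ independent of $\lambda$ with two properties. First, $|\nabla\omega_l|\ge c_0$ wherever $\omega_l$ is smooth outside the balls of radius $\rho$ about $b_{l-1}$ and $b_l$. Second, in these two balls the radial derivative of $F_l$ has modulus at least $c_0$ for $|y|\ge\rho/3$. Choose $\lambda$ so that $\nu'\le c_0/2$ on $[0,1]$. Then $c_0\ge2\lambda$, and in the two balls
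\begin{equation}\label{eq:margin}
|\nabla\omega_l|\ge\nu'(|y|)=\lambda+(2r+1)\lambda|y|^{2r}.
\end{equation}

Choose $R_0\ge1$ so that $\omega_j=x_3+j$ for $|x-je_2|\ge R_0$. Redefine all $\omega_j$ on the half-space $x_1<-R_0-1$ by even reflection in its boundary plane. Every crossing point $z\in\{a_j,b_j\}$ now has a mirror image $z^*$.

\emph{Step 2: the projections.} The segments $[z^*,z]$ are parallel to $e_1$ and at distance at least $\frac12$ from each other. Let $0\le\chi_z\le1$ be a mirror-symmetric cutoff, equal to one near $[z^*,z]$ and supported within distance $\frac18$ of it. Let $\beta(x_1)$ be smooth and mirror-symmetric, equal to $x_1$ for $x_1\ge-1$, and negative on $[-R_0-1,-1]$. The field
\[
g_z(x)=(1-\chi_z)e_1+\chi_z\cdot\bigl(\beta(x_1),\,x_2-z_2,\,x_3\bigr)
\]
vanishes only at $z$ and $z^*$. It equals $x-z$ near $z$, and it equals $e_1$ outside the support of $\chi_z$.

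We define rank-one projections $P_l(x)$ in $\ell^2(\Z)$. For $z=a_j$, identify $\C^5$ with the span of the coordinates $j-2,\dots,j+2$, in such a way that $M(e_1)$ is diagonal with increasing entries. On the support of $\chi_z$, let $P_{j+k}$ be the spectral projection of $M(g_z)$ for $\mu_k$. For $z=b_j$, define $P_j$ and $P_{j+1}$ in the same way from $\sigma\cdot g_z$. In all other cases $P_l$ is the $l$-th coordinate projection.

These projections are mutually orthogonal and mirror-symmetric, and $P_l$ is smooth away from the crossings of $\omega_l$. Near $a_j$ and near $b_j$, the sum of $\omega_lP_l$ over the crossing branches equals, respectively,
\begin{equation}\label{eq:blocks}
j+M(y)\qquad\text{and}\qquad j+\tfrac12+\lambda(1+|y|^{2r})\,\sigma\cdot y .
\end{equation}
Both expressions are smooth in $y$, and the same holds at the mirror points.

\emph{Step 3: the trace.} By \eqref{eq:blocks}, the locally finite sum $\Xi=\sum_j(\omega_j-x_3-j)$ is smooth. It is periodic in $x_2$ and compactly supported in $(x_1,x_3)$. Take $\varpi\in C_c^\infty(-1,1)$ with $\sum_l\varpi(\cdot-l)=1$, an integer $L\ge R_0+2$, and a large integer $K$. Subtract from $\omega_j$ the function
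\[
\frac1K\sum_{l=j+L}^{j+L+K-1}\varpi(x_2-l)\,\Xi(x).
\]
These corrections add up to $\Xi$, and each is $O(1/K)$ in $C^1$. The $j$-th is supported in $x_2>j+R_0+1$, where $\omega_{j-1},\omega_j,\omega_{j+1}$ were affine. For large $K$ the ordering is therefore preserved, and $|\nabla\omega_j|\ge\frac12$ on that support. Formulas \eqref{eq:margin} and \eqref{eq:blocks} are unaffected. We now have
\begin{equation}\label{eq:trace}
\sum_j(\omega_j-x_3-j)=0 .
\end{equation}
There is $R_1$ such that branch $j$ is \emph{unperturbed} for $|x-je_2|\ge R_1$, meaning that $\omega_j=x_3+j$ and $P_j$ is the $j$-th coordinate projection.

\emph{Step 4: closing the ladder.} Choose $m>2R_1+10$ with $2\pi R_1/m<\eta$, and identify coordinates modulo $m$. For $|\theta_1|,|\theta_3|\le\pi$, put $x=m\theta/(2\pi)$ and
\[
V(\theta)=\sum_j\exp\Bigl(-\frac{2\pi i}m\bigl(\omega_j(x)-\tfrac12\bigr)\Bigr)P_j(x).
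\]
The sum runs over any $m$ consecutive integers that include all $j$ with $|j-x_2|\le R_1+2$. The choice does not matter, since an unperturbed term is unchanged by $j\mapsto j+m$. By covariance $V$ is $2\pi$-periodic in $\theta_2$. If $|\theta_1|\ge\eta$ or $|\theta_3|\ge\eta$, then $V$ is $e^{-i\theta_3}$ times a fixed diagonal matrix. In view of \eqref{eq:blocks}, $V$ is a smooth unitary symbol on $\T^3$, and (c) holds.

Let $\mathcal X$ be the image of the crossing points. Outside $\mathcal X$, the $m$ frequencies increase strictly with $j$ and span an interval of length $2\pi(m-1)/m$. So the eigenvalues are simple, and \eqref{eq:blocks} gives the lower bound on their distances. The rescaling preserves gradients, so \eqref{eq:margin} and $c_0\ge2\lambda$ complete (a). The second formula in \eqref{eq:blocks}, at $b_0=0$, gives (b).

Finally, $e^{i\theta_3}V$ has constant determinant by \eqref{eq:trace}. By mirror symmetry it depends on $\theta_1$ only through the distance $s\in[0,\pi]$ to the mirror plane, and it is constant for $s=\pi$. Replacing $s$ by $\min(s+t,\pi)$, $0\le t\le\pi$, gives a homotopy to a constant. This proves (d).
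\end{proof}

The next lemma replaces a smooth symbol by one with a finite stencil, without opening the crossings.

\begin{lemma}\label{lem:poly}
Let $V:\T^d\to\SU(m)$ be smooth and null-homotopic, let $\mathcal X$ be finite and nonempty, and put $\varrho=\dist(\cdot,\mathcal X)$. Suppose that all points outside $\mathcal X$ are regular, and that distinct eigenvalues of $V$ are at distance at least $c\varrho$. For every integer $s\ge1$ and every $\delta>0$ there is an $\SU(m)$-valued trigonometric polynomial $W$ with $|W-V|\le\delta\varrho^{s+1}$ and with the following property. At every regular point of $W$ outside $\mathcal X$, each frequency $\omega$ of $W$ satisfies
\[
|\omega-\omega_0|+|\nabla\omega-\nabla\omega_0|\le\delta\varrho^s
\]
for some frequency $\omega_0$ of $V$.
\end{lemma}

\begin{proof}
Call $X:\T^d\to\su(m)$ \emph{elementary} if it is a constant unitary conjugate of
\[
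ze^{i\alpha\cdot\theta}E_{12}-\bar ze^{-i\alpha\cdot\theta}E_{21},\qquad z\in\C,\ \alpha\in\Z^d,
\]
where $E_{12},E_{21}$ are matrix units. Since $X^3=-|z|^2X$, every $e^{tX}$ is a trigonometric polynomial. The real span of the elementary maps contains every real trigonometric polynomial times any conjugate of $E_{12}-E_{21}$. These conjugates span the simple Lie algebra $\su(m)$. So the span is dense in $C^{s+1}(\T^d;\su(m))$.

Let $\mathcal G$ be the closure, in the Banach algebra $C^{s+1}$, of the group of $\SU(m)$-valued trigonometric polynomials. By the product formula $e^{X+Y}=\lim(e^{X/k}e^{Y/k})^k$, the group $\mathcal G$ contains $e^X$ for every smooth $X:\T^d\to\su(m)$. Subdividing a smooth null-homotopy writes $V$ as a finite product of such exponentials. Hence $V$ is a $C^{s+1}$ limit of $\SU(m)$-valued trigonometric polynomials $W_k$.

The $s$-jets along $\mathcal X$ of $\SU(m)$-valued maps form a finite-dimensional Lie group. Its Lie algebra has a basis consisting of jets of elementary maps $X_1,\dots,X_l$. By the inverse function theorem, for large $k$ the jet of $W_k^{-1}V$ equals that of $e^{t_1X_1}\cdots e^{t_lX_l}$, with $t_i\to0$ as $k\to\infty$. Multiply $W_k$ on the right by this product. We obtain a trigonometric polynomial $W$ with the same $s$-jets as $V$ on $\mathcal X$, and with $\delta'=\|W-V\|_{C^{s+1}}$ as small as we wish. Taylor's formula gives
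\[
|W-V|\le C\delta'\varrho^{s+1},\qquad|\nabla W-\nabla V|\le C\delta'\varrho^s .
\]

Let $v$ be a unit eigenvector of $W$ for $e^{-i\omega}$. Then $|(V-e^{-i\omega})v|\le C\delta'\varrho^{s+1}$. Hence one eigenvalue $e^{-i\omega_0}$ of $V$ lies within this distance of $e^{-i\omega}$, and the others are at distance at least $c\varrho/2$. So $v$ is within $C\delta'\varrho^s$ of a unit eigenvector of $V$ for $e^{-i\omega_0}$. Formula \eqref{eq:HF}, applied to $W$ and to $V$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
\emph{The case $d=3$.} Apply Lemma~\ref{lem:poly}, with $s=2r$ and small $\delta$, to the map in Lemma~\ref{lem:smooth}(d). Then restore the constant phase and the factor $e^{-i\theta_3}$. We obtain a unitary trigonometric polynomial $W=\sum_\alpha W_\alpha e^{i\alpha\cdot\theta}$ with
\begin{equation}\label{eq:W-order}
W(\theta)J=Je^{-i\lambda\sigma\cdot\theta}+O(|\theta|^{2r+1}).
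\end{equation}
Outside $\mathcal X$ its eigenvalues are simple, and its frequencies satisfy
\begin{equation}\label{eq:W-speed}
|\nabla\omega|\ge\lambda,\qquad\text{and}\qquad\partial_3\omega\ge\tfrac12\quad\text{if }\eta\le|\theta_1|\le\pi .
\end{equation}
This proves the theorem for $d=3$. Note that $\eta\in(0,1)$ can be prescribed.

\emph{The case $d\ge4$.} Write $\theta=(\theta',\theta_{d-1},\theta_d)$ with $\theta'\in\T^{d-2}$, and let $\Gamma'$ be as in \eqref{eq:dirac} for $d-2$ variables. We first build a symbol in $\theta'$ whose small frequencies have gradient at least one. Choose a smooth function $b$ with $b(s+\pi)=-b(s)$, with $0<b\le d^{-1/2}$ on $(0,\pi)$, and with $b(s)=s+s^{2r+1}$ near $0$. Put
\[
g(\theta')=\bigl(b(\theta_1),\dots,b(\theta_{d-2})\bigr),\qquad Z_0=e^{-i\Gamma'(g)} .
\]
The map $Z_0$ satisfies the hypotheses of Lemma~\ref{lem:poly} with the finite set $\{0,\pi\}^{d-2}$, and its frequencies are $\pm|g|$. Let $\varrho'$ be the distance to that set. There is $\eta\in(0,1)$ such that, wherever $0<|g|\le2\eta$,
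\[
\bigl|\nabla|g|\bigr|^2=\sum_\ell\frac{g_\ell^2}{|g|^2}\,b'(\theta_\ell)^2\ge1+c(\varrho')^{2r}.
\]
Lemma~\ref{lem:poly} with $s=2r$ gives a unitary trigonometric polynomial $Z=e^{-i\Gamma'(\theta')}+O(|\theta'|^{2r+1})$. At regular points outside the finite set, its frequencies $\phi\in[-\pi,\pi]$ satisfy $|\nabla\phi|\ge1$ whenever $|\phi|\le\eta$.

Take $W$ for this value of $\eta$, and substitute $Z$ for $e^{-i\theta_1}$:
\[
G(\theta)=\sum_\alpha e^{i(\alpha_2\theta_{d-1}+\alpha_3\theta_d)}\;W_\alpha\otimes Z(\theta')^{-\alpha_1}.
\]
Since $Z^{-1}=Z^H$, this is a trigonometric polynomial. On $\C^m\otimes\ker(Z-e^{-i\phi})$ it acts as $W(\phi,\theta_{d-1},\theta_d)\otimes I$. Hence $G$ is unitary, and its frequencies are $\omega(\phi(\theta'),\theta_{d-1},\theta_d)$. On a dense open set these functions are smooth, with squared gradient
\[
(\partial_1\omega)^2|\nabla\phi|^2+(\partial_2\omega)^2+(\partial_3\omega)^2 .
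\]
This is at least $\lambda^2$, by the first inequality in \eqref{eq:W-speed} if $|\phi|\le\eta$ and by the second otherwise.

Replacing $Z$ by $e^{-i\Gamma'(\theta')}$ changes $G$ by $O(|\theta|^{2r+1})$. Applying \eqref{eq:W-order} on each eigenspace of $\Gamma'(\theta')$ gives
\[
G(\theta)(J\otimes I)=(J\otimes I)e^{-i\lambda\Gamma(\theta)}+O(|\theta|^{2r+1}),\qquad
\Gamma(\theta)=\sigma_1\otimes\Gamma'(\theta')+(\theta_{d-1}\sigma_2+\theta_d\sigma_3)\otimes I .
\]
The coefficients of $\Gamma$ are traceless and Hermitian, and $\Gamma(\theta)^2=|\theta|^2I$. So the scheme has order $2r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dichotomy}}\label{sec:proof-obs}
The spectral projections of $G$ are discontinuous at crossings, so the branches cannot be treated one at a time. Instead we localize a hypothetical counterexample in frequency. This produces a differential system, whose size we then reduce by induction.

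For an open set $O$ let $O_\varepsilon=\{x:\dist(x,\R^d\setminus O)>\varepsilon\}$. If $I$ is a bounded open interval and $(O,|I|)$ satisfies the GCC, then so does the pair obtained by shrinking $I$ and $O$ slightly. A sequence of functions $f_k$ on $\R\times\R^d$ is called \emph{unobserved} if $\|f_k(t)\|_{L^2}=1$ for all $t$, and $\|f_k\|_{L^2(I\times O)}\to0$ for some $I,O$ such that $(O,|I|)$ satisfies the GCC.

A \emph{fast system} of size $m$ is an equation
\[
\partial_tf+iH(D)f=0,\qquad H(\zeta)=H_0+\sum_{\ell=1}^d\zeta_\ell H_\ell,
\]
with Hermitian $m\times m$ matrices, such that every eigenvalue of $H$ has gradient of modulus at least one at every regular point. For such a system we write $\mathcal V=(H_1,\dots,H_d)$. As in \eqref{eq:HF}, these gradients equal $v^H\mathcal Vv$. We also put $\mathcal L=\{\zeta:\mathcal V\cdot\zeta\text{ is a scalar matrix}\}$.

\begin{lemma}\label{lem:localize}
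Let $(f_k)$ be unobserved, and assume one of the following.
\begin{enumerate}
\item[\textup{(a)}] $f_k(t+\lambda h_k)=G(h_kD)f_k(t)$ with $h_k\to0$, where $G$ is unitary and all its group speeds are at least one.
\item[\textup{(b)}] The $f_k$ solve one fast system of size $m$. There are a unit vector $e\perp\mathcal L$ and numbers $R_k\to\infty$ such that the part of $f_k(0)$ with frequencies $|e\cdot\zeta|\ge R_k$ has norm bounded below.
\end{enumerate}
Then some fast system has an unobserved sequence of solutions. In case \textup{(b)} its size is less than $m$.
\end{lemma}

\begin{proof}
\emph{Step 1: selecting a frequency.} Shrink $I,O$ to $I',O'$, keeping the GCC. Take $\varphi\in C_c^\infty(\R^{1+d})$ with $\|\varphi\|_{L^2}=1$ and $(I'\times O')-\operatorname{supp}\varphi\subset I\times O$. For $\kappa=(\tau,\zeta)\in\R^{1+d}$ put
\[
g_k^\kappa=\varphi*\bigl(e^{-i(\tau t+\zeta\cdot x)}f_k\bigr).
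\]
With the measure $d\kappa$ normalized by $(2\pi)^{-1-d}$, Plancherel's theorem gives
\[
\int\|\partial^\alpha g_k^\kappa(t)\|^2_{L^2(\R^d)}\,d\kappa=\|\partial^\alpha\varphi\|_{L^2}^2,\qquad
\int\|g_k^\kappa\|^2_{L^2(I'\times O')}\,d\kappa\le\|f_k\|^2_{L^2(I\times O)} .
\]
Put $\varepsilon_k=\|f_k\|^2_{L^2(I\times O)}+1/k$. Let $\mathcal K_k=\R^{1+d}$ in case (a), and $\mathcal K_k=\{|e\cdot\zeta|\ge R_k/2\}$ in case (b). For large $k$,
\[
\int\Bigl(\|g_k^\kappa\|^2_{H^2(I\times\R^d)}+\varepsilon_k^{-1}\|g_k^\kappa\|^2_{L^2(I'\times O')}\Bigr)d\kappa\le C,\qquad
\int_{\mathcal K_k}\|g_k^\kappa\|^2_{L^2(I'\times\R^d)}\,d\kappa\ge c .
\]
To see the second bound in case (b), note that $|\hat f_k(t,\cdot)|$ does not depend on $t$. Integration in $\tau$ therefore yields the convolution of $|\hat f_k(0,\cdot)|^2$ with a fixed nonnegative integrable function of $\zeta$.

Comparing the two integrals, we find $(\tau_k,\zeta_k)\in\mathcal K_k$ and a multiple $g_k$ of $g_k^{(\tau_k,\zeta_k)}$ such that
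\[
\|g_k\|_{L^2(I'\times\R^d)}=1,\qquad\|g_k\|_{H^2(I\times\R^d)}\le C,\qquad\|g_k\|_{L^2(I'\times O')}\to0 .
\]

\emph{Step 2: the limiting system.} Write $\mathrm{Id}$ for the identity matrix. In cases (a) and (b) respectively, define the normal matrices
\[
C_k(\zeta)=\frac{\mathrm{Id}-e^{-i\tau_k\lambda h_k}G(h_k\zeta_k+h_k\zeta)}{i\lambda h_k},\qquad C_k(\zeta)=\tau_k+H(\zeta_k+\zeta),
\]
and put $C_k=C_k(0)$. In case (b) set $h_k=0$. In both cases $W_k=\mathrm{Id}-i\lambda h_kC_k$ is unitary, and
\begin{equation}\label{eq:Ck}
C_k(\zeta)=C_k+W_k\mathcal V_k\cdot\zeta+O(h_k|\zeta|^2),
\end{equation}
where $\mathcal V_k=\mathcal V(h_k\zeta_k)$ in case (a) and $\mathcal V_k=\mathcal V$ in case (b). The function $-iC_k(D)g_k$ equals the forward difference quotient of $g_k$ in time in case (a), and equals $\partial_tg_k$ in case (b). The $H^2$ bound therefore gives
\begin{equation}\label{eq:gk}
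\partial_tg_k+iC_kg_k+iW_k\mathcal V_k\cdot Dg_k\to0\quad\text{in }L^2(I'\times\R^d).
\end{equation}

Pass to a subsequence along which $\mathcal V_k\to\mathcal V_*$, an orthonormal eigenbasis of $C_k$ converges, and each eigenvalue either converges or tends to infinity. The finite limits are real: this is clear in case (b), and follows from the unitarity of $W_k$ in case (a). Let $\Pi_k$ be the spectral projection for the convergent eigenvalues. Then $\Pi_k\to\Pi$, $\Pi_kW_k\to\Pi$, and $\Pi_kC_k\to H_0'$ with $H_0'$ Hermitian. On the range of $\Pi$ define
\[
H'(\zeta)=H_0'+\Pi(\mathcal V_*\cdot\zeta)\Pi .
\]

By \eqref{eq:gk}, $C_kg_k$ is bounded in $L^2(I'\times\R^d)$. Hence $g_k-\Pi g_k\to0$ in that space, and by interpolation also in $H^1(I'\times\R^d)$. In particular $\Pi\ne0$. Applying $\Pi_k$ to \eqref{eq:gk} gives $(\partial_t+iH'(D))\Pi g_k\to0$ in $L^2(I'\times\R^d)$. By Duhamel's formula, $\Pi g_k$ differs by $o(1)$ in $L^\infty(I';L^2)$ from an exact solution of the system $H'$. After normalization, these solutions form an unobserved sequence.

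In case (b) we have $\dist(\zeta_k,\mathcal L)\ge|e\cdot\zeta_k|\to\infty$. So the traceless part of $C_k$ is unbounded, and $\Pi\neq\mathrm{Id}$.

\emph{Step 3: the limiting system is fast.} Let $\zeta$ be regular for $H'$, and let $H'(\zeta)v=\mu v$ with $|v|=1$. Choose $\zeta^k\to\zeta$ such that $\zeta^k$ is regular for the family $C_k(\cdot)$. Put
\[
u_k=\Pi_kv-(C_k-\mu)^{-1}(\mathrm{Id}-\Pi_k)W_k(\mathcal V_k\cdot\zeta)v,
\]
where the inverse is taken on $\ker\Pi_k$. Then $u_k\to v$, and \eqref{eq:Ck} gives $(C_k(\zeta^k)-\mu)u_k\to0$. Being normal, $C_k(\zeta^k)$ has an eigenvalue $\mu_k\to\mu$. Let $v_k$ be a corresponding unit eigenvector, and assume $v_k\to v'$.

Since $C_kv_k$ is bounded, $v'=\Pi v'$. Applying $\Pi_k$ to the eigenvalue equation gives $H'(\zeta)v'=\mu v'$. The gradient of this eigenvalue of $H'$ is therefore $(v')^H\mathcal V_*v'$. By \eqref{eq:HF}, this vector is the limit of the group velocities of the original scheme or system at the eigenvectors $v_k$. Its modulus is thus at least one.
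\end{proof}

\begin{lemma}\label{lem:fast}
No fast system has an unobserved sequence of solutions.
\end{lemma}

\begin{proof}
Suppose otherwise. Take a fast system of least size that has such a sequence $(f_k)$, with associated sets $I,O$.

If $\mathcal L=\R^d$, then $\mathcal V$ is a vector of scalars with $|\mathcal V|\ge1$, and $|f_k(t,x)|=|f_k(0,x-t\mathcal V)|$. By the GCC, every path $x+t\mathcal V$, $t\in I$, spends a time at least $\min(\varepsilon/|\mathcal V|,|I|)$ in $O$. This bounds $\|f_k\|_{L^2(I\times O)}$ from below, a contradiction.

Otherwise choose a unit vector $e\perp\mathcal L$. Let $\nu_k$ be the distribution of $e\cdot\zeta$ under the probability measure $(2\pi)^{-d}|\hat f_k(0,\zeta)|^2d\zeta$. We may assume that $\nu_k\to\nu$ weakly on $[-\infty,\infty]$. There are three cases.

\emph{Case 1: $\nu$ charges $\pm\infty$.} Then Lemma~\ref{lem:localize}(b) applies, which contradicts minimality.

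\emph{Case 2: $\nu$ is supported in a bounded interval $(-R,R)$.} Then, uniformly in $t$, $f_k(t)$ is within $o(1)$ of a function with frequencies in $|e\cdot\zeta|\le R$. We use the Logvinenko--Sereda theorem \cite{LS}: if a set $S\subset\R$ has measure at least $\varepsilon$ in every interval of length $L_1$, then $\|u\|_{L^2(\R)}\le C(\varepsilon,L_1,R)\|u\|_{L^2(S)}$ for all $u$ with spectrum in $[-R,R]$. By the GCC this applies to the trace of $O$ on every line parallel to $e$, with $L_1=L+2\varepsilon$. Integrating over these lines gives $\|f_k(t)\|_{L^2(O)}\ge c-o(1)$, a contradiction.

\emph{Case 3: $\nu$ is a probability measure on $\R$ with unbounded support.} Take $\psi\in C_c^\infty(-\delta,\delta)$ with $\hat\psi>0$ and $\delta$ small. An example is $e^{-s^2}(\psi_0*\psi_0)$, with $\psi_0$ a real even bump function. Convolve $f_k$ with the derivative $\psi^{(l)}$ in the direction $e$. For fixed $l$, the resulting solutions tend to zero in $L^2(I\times O_\delta)$. Their frequency distributions converge to the nonzero measure $s^{2l}\hat\psi(s)^2\,d\nu(s)$. For any $R$, this measure gives $[-R,R]$ a mass at most $CR^{2l}$, while its total mass is at least $c_R(2R)^{2l}$ with $c_R>0$. Let $l\to\infty$ sufficiently slowly with $k$, and normalize. We obtain an unobserved sequence to which Lemma~\ref{lem:localize}(b) applies. This again contradicts minimality.
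\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Let all group speeds of the unitary symbol $G$ be at least one, and let $(\Omega,T)$ satisfy the GCC. If uniform observability fails, there are $h_k\to0$ and solutions of norm one for which $\Delta t\sum_{0\le n\Delta t<T}\|U^n\|^2_\Omega\to0$. Extend them to $n\in\Z$ and regard them as step functions $f_k(t,x)$. These tend to zero in $L^2((0,T)\times\Omega_\delta)$ for every $\delta>0$. They therefore satisfy Lemma~\ref{lem:localize}(a), which contradicts Lemma~\ref{lem:fast}. This proves the first assertion.

Together with Theorem~\ref{thm:construction}, it shows that (i) implies (iii). Clearly (iii) implies (ii). Finally (ii) implies (i) by Theorem~\ref{thm:nogo}, since unitary schemes of order at least one satisfy (A1) and (A2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:control}]
Write $G_h=G(hD)$. By Theorem~\ref{thm:dichotomy}, the Gramian
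\[
\Lambda_h=\Delta t\sum_{0\le n<N}G_h^{-n}\mathbf 1_\Omega G_h^n
\]
satisfies $c\le\Lambda_h\le C$ on states, for small $h$. The minimal-norm control is $Y^n=-\mathbf 1_\Omega G_h^n\Lambda_h^{-1}U^0$, and its squared norm is $\langle\Lambda_h^{-1}U^0,U^0\rangle\le C\|U^0\|^2$.

Let $\Lambda=\int_0^Te^{it\Gamma(D)}\mathbf 1_\Omega e^{-it\Gamma(D)}\,dt$. Since $\partial\Omega$ is null, the indicator of the observed cells tends to $\mathbf 1_\Omega$ almost everywhere. By \eqref{eq:convergence} and dominated convergence, $\Lambda_hU_h\to J\Lambda\psi$ whenever states $U_h$ converge to $J\psi$. In particular $\Lambda\ge c$. Choose $U_h\to J\Lambda^{-1}\psi^0$. Then $\Lambda_hU_h-U^0\to0$, and so $\Lambda_h^{-1}U^0\to J\Lambda^{-1}\psi^0$. Using \eqref{eq:convergence} once more, the controls converge to $-J\mathbf 1_\Omega e^{-it\Gamma(D)}\Lambda^{-1}\psi^0=JY$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
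Whether a local conservative scheme must carry slow waves depends on the dimension. In the plane the light cone has positive index, and no crossing free of slow waves has negative index. Exponential loss of observability is therefore unavoidable, whatever the order, the stencil or the time integrator. The usual mesh symmetries carry this obstruction to all higher dimensions. Without them, fivefold crossings allow explicit unitary schemes of any order that are uniformly observable under the geometric control condition.

The positive result is an existence theorem for constant coefficients on the whole space. We have not estimated the number of unknowns, the width of the stencil or the ratio $\Delta t/h$, and we make no claim that the schemes are efficient. It remains open how small such a scheme can be in three dimensions, and whether the construction can accommodate boundaries or variable coefficients.

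\end{document}
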